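\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf On bases for which the $\pm1$ spectrum is not dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $q\in(1,2)$ let $A(q)$ be the set of values at $q$ of the polynomials with coefficients $\pm1$, and let $\mathcal E$ be the set of $q$ for which $A(q)$ is not dense in $\mathbb R$. Peres and Solomyak proved that $\mathcal E$ has Lebesgue measure zero, and Feng asked for a characterization of this set. We show that $\mathcal E$ has Hausdorff dimension one. We also show that
$$\dim_H(\mathcal E\cap[a,b])\le\max_{a\le q\le b}\dim_H U_q<1\qquad(1<a<b<2),$$
where $U_q$ is the set of points with a unique $q$-expansion, and that this bound is locally sharp at uncountably many bases. For all rational $q$, and for all $q$ outside a set of dimension zero, $A(q)$ is dense if and only if the box dimension of $A(q)\cap[-\frac1{q-1},\frac1{q-1}]$ exceeds $\dim_HU_q$.
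\end{abstract}

\section{Introduction}

Fix $q\in(1,2)$, and put $r:=\frac1{q-1}$ and $I_q:=[-r,r]$. We work with the digits $\pm1$. Thus a $q$-expansion of $x$ is a sequence $(a_i)\in\{-1,1\}^{\mathbb N}$ with
$$x=\Pi((a_i)):=\sum_{i=1}^\infty\frac{a_i}{q^i},$$
and the numbers that have one are the points of $I_q$. An affine change of variable turns these into the usual expansions with digits $0$ and $1$. We write $U_q$ for the set of points with exactly one $q$-expansion. The \emph{$\pm1$ spectrum} of $q$ and its exceptional set are
$$A(q):=\Big\{\sum_{i=0}^na_iq^i:\ n\ge0,\ a_i\in\{-1,1\}\Big\},$$
$$\mathcal E:=\{q\in(1,2): A(q)\text{ is not dense in }\mathbb R\}.$$
We call a set discrete if it has no accumulation point in $\mathbb R$. Earlier work gives the following picture.
\begin{itemize}
\item If $q$ is a Pisot number, then $A(q)$ is discrete \cite{Garsia}.
\item $\mathcal E$ has Lebesgue measure zero \cite{PS}.
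\item $A(q)$ is discrete for certain non-Pisot numbers $q$ \cite{BH}. All such $q$ are Perron numbers \cite{Stankov}.
\item $\mathcal E\cap(1,\sqrt2]$ consists of Pisot numbers \cite[Theorem 1.5]{AK}.
\item If the coefficient $0$ is also allowed, then the spectrum is discrete when $q$ is a Pisot number and dense otherwise \cite{AK,Feng}.
\end{itemize}

After completing the last of these results, Feng \cite{Feng} asked for which $q\in(\sqrt2,2)$ the set $A(q)$ is dense. All the exceptions listed above are algebraic integers. One may therefore ask whether $\mathcal E$ is countable, and if it is not, how large it is. Our main result answers both questions.

\begin{theorem}\label{main}
The set $\mathcal E$ has Hausdorff dimension one. For all $1<a<b<2$,
\begin{equation}\label{upper}
\dim_H(\mathcal E\cap[a,b])\le\max_{a\le q\le b}\dim_HU_q<1 .
\end{equation}
Moreover, every interval $(2-\varepsilon,2)$ contains uncountably many $q_0$ such that
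\begin{equation}\label{local}
\lim_{\delta\to0}\dim_H\big(\mathcal E\cap[q_0-\delta,q_0+\delta]\big)=\dim_HU_{q_0}.
\end{equation}
\end{theorem}

The upper bound rests on a criterion for individual bases. Call $q$ \emph{separated} if there is an integer $L\ge1$ such that, for infinitely many $n$, any two of the $2^n$ sums $\sum_{i=0}^{n-1}\pm q^i$ differ by at least $q^{-Ln}$. Every rational $q\in(1,2)$ is separated, since it is not an algebraic integer and the sums have a common denominator of exponential size. By a theorem of Hochman, the bases that are not separated form a set of dimension zero.

\begin{theorem}\label{criterion}
Let $q\in(1,2)$ be separated. Then $A(q)$ is dense in $\mathbb R$ if and only if
$$\dim_B(A(q)\cap I_q)>\dim_HU_q .$$
\end{theorem}

Let $q_{KL}\approx1.78723$ be the Komornik--Loreti constant. We have $\dim_HU_q=0$ for $q\le q_{KL}$ \cite{GS}, and $A(q)$ is discrete for only countably many $q$. Hence Theorem \ref{main} has the following consequence.

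\begin{corollary}
The set $\mathcal E\cap(1,q_{KL}]$ has Hausdorff dimension zero. The transcendental $q\in(1,2)$ for which $A(q)$ is neither dense nor discrete form a set of Hausdorff dimension one.
\end{corollary}

So Feng's question has no algebraic answer of the kind that holds for the coefficients $0,\pm1$. We do not obtain a characterization valid for every base: Theorem \ref{criterion} says nothing about the bases that are not separated, which include all roots of polynomials with coefficients $0,\pm1$. A remark in the first arXiv version of \cite{AK} states that every $q\in\mathcal E$ is an algebraic integer. The theorem of Sidorov and Solomyak \cite{SS} quoted there concerns the coefficients $0,\pm1$, and the corollary shows that it does not carry over to $A(q)$.

We study $A(q)$ through the branching tree of a point, as in the work of Sidorov \cite{Sidorov} and Baker \cite{Baker} on points with few expansions; see also \cite{Bandt}. The main outside tool is Hochman's inverse theorem \cite{Hochman}, which has been used before to prove growth of sumsets, for example in \cite{FHY}. The passage from digit sequences to bases follows a method of Schmeling \cite{Schmeling}. The examples are built from sequences with bounded runs, as in the study of univoque bases in \cite{DK,LTW}.

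Section 2 collects the quoted results and proves three lemmas. Theorem \ref{criterion} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

All logarithms are to base $2$. For a bounded set $B\subset\mathbb R$, let $N(B,t)$ be the number of intervals $[jt,(j+1)t)$, $j\in\mathbb Z$, that meet $B$. The shift on sequences is denoted by $\sigma$.

Put $T_a(x):=qx-a$ for $a=\pm1$. For a word $w=w_1\dots w_n$ of length $|w|=n$ put
$$T_w(x):=T_{w_n}\circ\dots\circ T_{w_1}(x)=q^nx-\sum_{i=1}^nw_iq^{n-i}.$$
Then $A(q)=\{T_w(0):|w|\ge1\}$. Both maps $T_{\pm1}$ send $\mathbb R\setminus I_q$ into itself. We call $w$ \emph{admissible} for $x$ if $T_w(x)\in I_q$. A sequence $(a_i)$ is a $q$-expansion of $x$ exactly when all its prefixes are admissible for $x$. In that case the numbers $T_{a_1\dots a_n}(x)=\Pi(\sigma^n(a_i))$, $n\ge0$, are its \emph{remainders}.

The \emph{canonical digit} at $x$ is $1$ if $x\ge0$ and $-1$ otherwise. Applying it maps $[-\rho,\rho]$ into itself for every $\rho\in[1,r]$. The other digit is admissible if and only if $x$ belongs to the switch region
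$$S_q:=[-s,s],\qquad s:=\frac{r-1}q .$$
So the admissible words for $x\in I_q$ form a tree without leaves, which branches exactly when the remainder lies in $S_q$.

Let $V_q$ be the subshift of all sequences $a$ with $|\Pi(\sigma^na)|\ge s$ for every $n\ge0$, and let $h(q)$ be its topological entropy. A sequence in $V_q$ can use a non-canonical digit only at a remainder $\pm s$. The next remainder is then $\pm r$, and the sequence is constant from there on. It follows that only countably many sequences in $V_q$ have a remainder equal to $\pm s$. The others are precisely the unique expansions. By the variational principle, $h(q)$ is therefore also the entropy of the set of unique expansions.

\medskip
\noindent\textbf{Lemma A} \cite{KKL,AllK} \emph{For $q\in(1,2)$ we have $\dim_HU_q=h(q)/\log q<1$, and this number depends continuously on $q$.}

\medskip
The next statement is Hochman's theorem on analytic families, applied to the maps $x\mapsto(x\pm1)/q$.

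\medskip
\noindent\textbf{Lemma B} \cite[Theorem 1.8]{Hochman} \emph{The set of $q\in(1,2)$ that are not separated has Hausdorff dimension zero.}

\medskip
For a probability measure $\mu$, let $H_k(\mu)$ be $1/k$ times its Shannon entropy with respect to the dyadic intervals of length $2^{-k}$. A \emph{level $i$ component} of $\mu$ is obtained by choosing a dyadic interval of length $2^{-i}$ at random according to $\mu$, conditioning $\mu$ on it, and rescaling it to $[0,1)$.

\medskip
\noindent\textbf{Lemma C} \cite[Theorem 2.7]{Hochman} \emph{For every $\varepsilon>0$ and integer $m\ge1$ there is $\delta>0$ such that the following holds for all large $k$. If $\mu,\nu$ are probability measures on $[0,1]$ with $H_k(\mu*\nu)<H_k(\mu)+\delta$, then there are disjoint sets $\mathcal I,\mathcal J\subset\{1,\dots,k\}$ with $\#(\mathcal I\cup\mathcal J)>(1-\varepsilon)k$ such that:}

\emph{$(i)$ for $i\in\mathcal I$, a level $i$ component of $\mu$ has $H_m>1-\varepsilon$ with probability greater than $1-\varepsilon$;}

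\emph{$(ii)$ for $i\in\mathcal J$, a level $i$ component of $\nu$ has $H_m<\varepsilon$ with probability greater than $1-\varepsilon$.}

\medskip
We use Lemma C only through the following consequence. A set $B$ is \emph{$\alpha$-porous} if every interval $J$ of length at most $1$ contains an interval of length $\alpha|J|$ that misses $B$.

\begin{lemma}\label{sumset}
Given $\alpha,\kappa,R>0$, there is $\delta>0$ such that the following holds for all small $t>0$. If $B\subset[-R,R]$ is non-empty and $\alpha$-porous, and $O\subset[-R,R]$ satisfies $N(O,t)\ge t^{-\kappa}$, then
$$N(O+B,t)\ge t^{-\delta}N(B,t).$$
\end{lemma}

\begin{proof}
We rescale both sets into $[0,1)$ and replace $t$ by a comparable number $2^{-k}$. This changes $\alpha$ and the covering numbers by bounded factors, which can be absorbed by decreasing $\alpha$, $\kappa$ and $\delta$. Choose one point of $B$ in each dyadic interval of length $2^{-k}$ that meets $B$, and let $\mu$ be the uniform measure on these points. Define $\nu$ from $O$ in the same way. Then $kH_k(\mu)=\log N(B,2^{-k})$ and $H_k(\nu)\ge\kappa$.

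Choose $m$ with $2^{-m}\le\alpha/3$. By porosity, every component of $\mu$ gives no mass to some dyadic interval of length $2^{-m}$ in $[0,1)$. It therefore has $H_m\le\frac1m\log(2^m-1)$. Fix
$$0<\varepsilon<\min\Big\{\frac\kappa4,\ 1-\frac1m\log(2^m-1)\Big\},$$
and take $\delta$ from Lemma C.

Suppose that $H_k(\mu*\nu)<H_k(\mu)+\delta$. Then $\mathcal I$ is empty, so $\#\mathcal J>(1-\varepsilon)k$. By the chain rule for entropy \cite[Lemma 3.4]{Hochman}, $H_k(\nu)$ differs by $O(m/k)$ from the mean of $H_m$ over the components of $\nu$ of levels $1,\dots,k$. Thus $H_k(\nu)\le3\varepsilon+O(m/k)$, which is less than $\kappa$ for large $k$. This is a contradiction. Hence
$$\log N(O+B,2^{-k})\ge kH_k(\mu*\nu)\ge\log N(B,2^{-k})+\delta k,$$
as required.
\end{proof}

The next lemma says that points with a small branching tree are hardly more numerous than points with a unique expansion.

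\begin{lemma}\label{poor}
Let $q\in(1,2)$ and $\varepsilon>0$. There is $c>0$ such that, for all large $n$, the set
$$P_n:=\{x\in I_q:\ x\text{ has fewer than }2^{cn}\text{ admissible words of length }n\}$$
is covered by at most $2^{(h(q)+2\varepsilon)n}$ of the intervals $T_w^{-1}(I_q)$, $|w|=n$.
\end{lemma}

\begin{proof}
Write $h=h(q)$. Let $X_m$ be the set of sequences $a$ with $|\Pi(\sigma^ia)|\ge s$ for $0\le i<m$, and let $p_m$ be the number of their prefixes of length $m$. Choose $\ell$ such that the sequences in $V_q$ have at most $2^{(h+\varepsilon)\ell}$ prefixes of length $\ell$. The compact sets $X_m$ decrease to $V_q$. So there is $M\ge\ell$ such that every sequence in $X_M$ begins with one of these prefixes. If $a\in X_m$, then $\sigma^ia\in X_M$ for $i\le m-M$. Cutting $a_1\dots a_m$ into blocks of length $\ell$, we obtain
\begin{equation}\label{pm}
p_m\le C\,2^{(h+\varepsilon)m}\quad\text{for all }m\ge0,\qquad C:=2^M .
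\end{equation}

Let $x\in P_n$. Follow the tree of $x$ for $n$ steps, and at each branching take a digit with the smaller number of continuations to level $n$. That number is at least halved at each branching. So the resulting word $w$ passes through $j<cn$ branchings, and $x\in T_w^{-1}(I_q)$.

Deleting the digits at these $j$ positions splits $w$ into $j+1$ words, possibly empty. Each of them is counted by $p_m$, where $m$ is its length. By (\ref{pm}), the number of possible $w$ is at most
$$\sum_{j<cn}\binom nj2^jC^{j+1}2^{(h+\varepsilon)n}.$$
If $c$ is small enough, this is at most $2^{(h+2\varepsilon)n}$ for all large $n$.
\end{proof}

Finally, a large tree has many branches that end away from the endpoints of $I_q$.

\begin{lemma}\label{core}
Let $\rho:=\max\{1,s\}$, so that $\rho<r$. If $x\in I_q$ has $Z$ admissible words of length $n$, then at least $(Z-1)/n$ of them satisfy $|T_w(x)|\le\rho$.
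\end{lemma}

\begin{proof}
Exactly one admissible word uses only canonical digits. Let $w$ be any other, and let $j$ be the position of its last non-canonical digit. Let $w^*$ be the word of length $n$ that agrees with $w$ before position $j$ and uses canonical digits from position $j$ on. The remainder after $j-1$ digits lies in $S_q\subset[-\rho,\rho]$, so $|T_{w^*}(x)|\le\rho$. The pair $(w^*,j)$ determines $w$, which gives the bound.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

In this section $q$ is fixed, and
$$K:=\overline{A(q)}\cap I_q,\qquad N_n:=N(K,q^{-n}).$$
Since $T_w(A(q))\subset A(q)$ for every word $w$, we have
\begin{equation}\label{inv}
T_w(K)\subset\overline{A(q)},\qquad T_w(K)\cap I_q\subset K .
\end{equation}
The set $K$ contains $1$, and it differs from the closure of $A(q)\cap I_q$ at most in the points $\pm r$.

\begin{lemma}\label{submult}
If $Q$ is an interval of length at most $q^{-n}$, then $N(K\cap Q,q^{-n-m})\le4N_m$. Consequently $D:=\lim_{n\to\infty}\frac1n\log N_n$ exists, and $\dim_B(A(q)\cap I_q)=D/\log q$.
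\end{lemma}

\begin{proof}
We may assume that $Q$ is closed and contained in $I_q$. The intervals $T_w^{-1}(I_q)$, $|w|=n$, cover $I_q$ and are longer than $Q$. Each one that meets $Q$ contains an endpoint of $Q$, so two of them suffice to cover $Q$. By (\ref{inv}) we have $K\cap T_w^{-1}(I_q)\subset T_w^{-1}(K)$, and $N(T_w^{-1}(K),q^{-n-m})\le2N_m$. This proves the first assertion. It gives $N_{n+m}\le4N_nN_m$, and the limit exists by subadditivity.
\end{proof}

\begin{lemma}\label{porous}
If $q\in\mathcal E$, then $K$ is $\alpha$-porous for some $\alpha>0$.
\end{lemma}

\begin{proof}
Let $G\subset[-R,R]$ be an interval of positive length that misses $\overline{A(q)}$. By (\ref{inv}), $K$ misses $T_w^{-1}(G)$ for every $w$.

Let $J$ be an interval with $0<|J|\le1$. If its middle third misses $I_q$, then it misses $K$. Otherwise take $x\in I_q$ in the middle third. Let $n$ be the least positive integer with $(r+R)q^{-n}\le|J|/3$, and let $w$ be a word of length $n$ that is admissible for $x$. Every point of $T_w^{-1}(G)$ is within $(r+R)q^{-n}$ of $x$, so $T_w^{-1}(G)\subset J$. Its length is
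$$|G|q^{-n}\ge\frac{|G|}{3q(r+R)}\,|J| .$$
\end{proof}

\begin{proposition}\label{gap}
If $q\in\mathcal E$ is separated, then $D\le h(q)$.
\end{proposition}

\begin{proof}
Suppose that $D>h(q)$, and choose $\varepsilon>0$ with $h(q)+2\varepsilon<D$. Take $c$ and $P_n$ from Lemma \ref{poor}, $\rho$ from Lemma \ref{core} and $\alpha$ from Lemma \ref{porous}. Put $\eta:=\min\{1,r-\rho\}$. Let $L$ be as in the definition of a separated base, and let $n$ tend to infinity through the values given by that definition. Set $t:=q^{-Ln}$. We shall find a sumset inside $K$ that is too large.

\emph{The first summand.} Divide $\mathbb R$ into intervals of length $\eta q^{-n}$, which we call cells. At most $O(N_n)$ cells meet $K$. By Lemma \ref{poor}, at most $O(2^{(h(q)+2\varepsilon)n})$ cells meet $P_n$. By Lemma \ref{submult}, the cells that meet $P_n$ contribute at most
$$O\big(2^{(h(q)+2\varepsilon)n}N_{Ln}\big)=2^{(h(q)+2\varepsilon+DL)n+o(n)}$$
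to the covering number $N_{(L+1)n}=2^{(D+DL)n+o(n)}$. For large $n$ this is less than half of it. Hence there is a cell $Q$, disjoint from $P_n$, with
$$N(K\cap Q,q^{-(L+1)n})\ge2^{DLn-o(n)} .$$
Pick $x\in K\cap Q$ and put $B:=q^n((K\cap Q)-x)$. Then $B\subset[-\eta,\eta]$, the set $B$ is $\alpha$-porous, and
\begin{equation}\label{Bbig}
N(B,t)\ge2^{DLn-o(n)} .
\end{equation}

\emph{The second summand.} Put
$$O:=\{T_w(x):|w|=n\}\cap[-\rho,\rho].$$
The difference $T_w(x)-T_{w'}(x)$ does not depend on $x$. By separation it is at least $t$ in modulus whenever $w\ne w'$. Since $x\notin P_n$, Lemma \ref{core} gives, for large $n$,
$$N(O,t)\ge\frac{2^{cn}-1}n\ge t^{-\kappa},\qquad\kappa:=\frac c{2L\log q}.$$

\emph{The sumset.} A point of $O+B$ has the form $T_w(x)+q^n(y-x)=T_w(y)$ with $y\in K$, and its modulus is at most $\rho+\eta\le r$. By (\ref{inv}), $O+B\subset K$. Lemma \ref{sumset} and (\ref{Bbig}) now give
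$$N_{Ln}\ge N(O+B,t)\ge q^{\delta Ln}\,2^{DLn-o(n)},$$
where $\delta>0$ does not depend on $n$. This contradicts $N_{Ln}=2^{DLn+o(n)}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{criterion}.} If $A(q)$ is dense, then $\dim_B(A(q)\cap I_q)=1>\dim_HU_q$ by Lemma A. If it is not dense, then Lemma \ref{submult}, Proposition \ref{gap} and Lemma A give
$$\dim_B(A(q)\cap I_q)=\frac D{\log q}\le\frac{h(q)}{\log q}=\dim_HU_q .$$
\hfill$\Box$

\section{Proof of Theorem \ref{main}}

We prove the upper bound first and then construct the examples. Both parts use expansions of the point $1\in A(q)$. For $u\in\{-1,1\}^{\mathbb N}$ put
$$F_u(z):=\sum_{i=1}^\infty u_iz^i-1,$$
so that $u$ is a $q$-expansion of $1$ if and only if $F_u(1/q)=0$. The following lemma provides expansions for which this zero is simple, with a uniform bound.

\begin{lemma}\label{upperexp}
Let $q\in[\sqrt2,2)$, $\eta:=\frac{(r-1)^2}{2r}$ and $Y:=[r-2-\eta,r]$. Then $1\in Y\subset I_q$, and the following hold.

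$(i)$ For every interval $J\subset Y$ of length at most $\eta q^{-m}$ there is a word $w$ of length $m$ such that $T_{w_1\dots w_i}(J)\subset Y$ for all $i\le m$.

$(ii)$ If $u$ is a $q$-expansion of $1$ whose remainders all lie in $Y$, then $F_u'(1/q)\ge(r-1)^2/2$.
\end{lemma}

\begin{proof}
We have $1\in Y$ because $1<r<3$, and $Y\subset I_q$ because $\eta\le2(r-1)$.

For $(i)$ it is enough to treat $m=1$. Since $T_{-1}(x)\ge x$ for $x\ge-r$, either $T_{-1}(J)\subset Y$, or $T_{-1}(J)$ contains a point greater than $r$. In the second case $T_{-1}(J)\subset(r-\eta,\infty)$, because its length is at most $\eta$. Since $T_1=T_{-1}-2$ and $T_1(r)=r$, it follows that $T_1(J)\subset Y$.

For $(ii)$ let $y_0=1,y_1,y_2,\dots$ be the remainders. From $u_i=qy_{i-1}-y_i$ we get $F_u(z)=(qz-1)\sum_{n\ge0}y_nz^n$. Therefore
$$F_u'(1/q)=q\sum_{n\ge0}y_nq^{-n}\ge q\big(1+(r-2-\eta)r\big)=\frac{q(r-1)^2}2 .$$
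\end{proof}

\begin{proposition}\label{upperprop}
Inequality $(\ref{upper})$ holds for all $1<a<b<2$.
\end{proposition}

\begin{proof}
The set $\mathcal E\cap(1,\sqrt2]$ is countable by \cite[Theorem 1.5]{AK}, so we may assume $a\ge\sqrt2$. Put $H:=\max_{a\le q\le b}h(q)$ and $\gamma:=\frac12\big(\frac{2-b}{b-1}\big)^2$, and fix $\varepsilon>0$.

For a set $W$ of words of a common length $m$, let $W^\infty$ be the set of their infinite concatenations. Define
$$\Lambda_W:=\{\lambda\in[1/b,1/a]:\ F_u(\lambda)=0\text{ and }F_u'(\lambda)\ge\gamma\text{ for some }u\in W^\infty\}.$$

Let $q\in\mathcal E\cap[a,b]$ be separated, and let $K$ be as in Section 3. By Proposition \ref{gap}, for large $m$ the set $K\cap Y$ is covered by at most $2^{(H+\varepsilon)m}$ subintervals of $Y$ of length at most $\eta q^{-m}$. Assign a word to each of them by Lemma \ref{upperexp}$(i)$, and let $W$ be the set of these words. By (\ref{inv}), each point of $K\cap Y$ is mapped back into $K\cap Y$ by the word assigned to an interval containing it. Starting from $1$ and iterating, we obtain an expansion $u\in W^\infty$ of $1$ with all remainders in $Y$. By Lemma \ref{upperexp}$(ii)$,
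\begin{equation}\label{inLambda}
1/q\in\Lambda_W\quad\text{for some $m$ and $W$ with }\#W\le2^{(H+\varepsilon)m}.
\end{equation}

We now bound $\dim_H\Lambda_W$. The second derivatives $F_u''$ are bounded on $[1/b,1/a]$, uniformly in $u$. So there is $\theta>0$ such that $F_u'(\lambda)\ge\gamma$ implies $F_u'\ge\gamma/2$ at all points of this interval within $\theta$ of $\lambda$. Suppose that $\lambda,\lambda'\in\Lambda_W$ satisfy $|\lambda-\lambda'|\le\theta$, and that their sequences $u,u'$ share the first $jm$ digits. Then
$$\frac\gamma2|\lambda-\lambda'|\le|F_u(\lambda')|=|F_u(\lambda')-F_{u'}(\lambda')|\le\frac{2a^{-jm}}{a-1}.$$
Hence $\Lambda_W$ is covered by $O((\#W)^j)$ sets of diameter $O(a^{-jm})$ for every $j$, and so
$$\dim_H\Lambda_W\le\frac{\log\#W}{m\log a}.$$

There are only countably many sets $W$. By (\ref{inLambda}) and Lemma B, letting $\varepsilon\to0$ gives
$$\dim_H(\mathcal E\cap[a,b])\le\frac H{\log a}\le\frac{\log b}{\log a}\max_{a\le q\le b}\dim_HU_q .$$
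Applying this to the pieces of finer and finer partitions of $[a,b]$ removes the factor $\log b/\log a$. The maximum is less than $1$ by Lemma A.
\end{proof}

We turn to the examples. For $k\ge2$ let $\Sigma_k$ be the set of sequences with no $k+1$ equal consecutive digits. This is an irreducible subshift of finite type, and we denote its entropy by $h_k$. It contains every sequence that changes sign between the positions $jk$ and $jk+1$ for all $j\ge1$, so
\begin{equation}\label{hk}
h_k\ge1-1/k .
\end{equation}
For $p>1$ let $d_p$ be the metric in which two sequences are at distance $p^{-n}$ when their longest common prefix has length $n$. As for any irreducible subshift of finite type, every non-empty cylinder of $\Sigma_k$ has Hausdorff dimension $h_k/\log p$ in this metric.

We write $\bar1$ for the digit $-1$, and use powers for repeated digits. Let $\mathcal C_k$ be the cylinder of all $v\in\Sigma_k$ that begin with $1\,\bar1^k\,1\,\bar1\,\bar1$.

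Consider $u=1^{k+1}v$ with $v\in\mathcal C_k$. As $k\to\infty$, the functions $F_u$ and $F_u'$ tend to $\frac{2z-1}{1-z}$ and $\frac1{(1-z)^2}$ on $[\frac12,\frac35]$, uniformly in $z$ and $v$. Also $F_u(\frac12)<0$. So for large $k$ we have
\begin{equation}\label{deriv}
1\le F_u'\le7\quad\text{on }[\tfrac12,\tfrac35],
\end{equation}
and $F_u$ has exactly one zero $\lambda(v)$ in $(\frac12,\frac35)$. Put $q(v):=1/\lambda(v)$. Then $q(v)$ depends continuously on $v$, and $q(v)\to2$ uniformly in $v$ as $k\to\infty$.

\begin{lemma}\label{examples}
For all large $k$, every $v\in\mathcal C_k$ and $q=q(v)$, the following hold.

$(i)$ If $c\in\Sigma_k$, then $\Pi(c)>s$ when $c_1=1$, and $\Pi(c)<-s$ when $c_1=-1$.

$(ii)$ $A(q)\cap S_q=\emptyset$. In particular $q\in\mathcal E$.

$(iii)$ $\dim_HU_q=h_k/\log q$.
\end{lemma}

\begin{proof}
Write $\lambda=1/q$ and
$$y:=\Pi(v)=T_{1^{k+1}}(1)=q^{k+1}-q^k-\dots-q-1 .$$
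We first show that, for large $k$,
\begin{equation}\label{y}
0<y<r-1 .
\end{equation}
Since $T_1$ fixes $r$, we have $r-y=q^{k+1}(r-1)$, that is, $s=\lambda^{k+2}(r-y)$. Since $\Pi(1\,\bar1^\infty)=-s$, the prefix of $v$ gives
$$y=-s+2\lambda^{k+2}\tau,\qquad1\le\tau\le1+\frac{\lambda^3}{1-\lambda}.$$
As $k\to\infty$ we have $\lambda\to\frac12$, $r\to1$, $s\to0$ and $y\to0$, uniformly in $v$. Therefore
$$\frac ys=\frac{2\tau}{r-y}-1\in\Big[1-o(1),\ \frac32+o(1)\Big].$$
Because $r-1=qs$ and $q\to2$, this proves (\ref{y}).

$(i)$ By symmetry we may assume $c_1=1$. The inequality $y>0$ says that $\lambda+\dots+\lambda^{k+1}<1$. Every $k+1$ consecutive digits of $c$ include a $1$, so
$$\sum_{i\ge1:\ c_{i+1}=-1}\lambda^i\le\frac{\lambda+\dots+\lambda^k}{1-\lambda^{k+1}}<1 .$$
Hence
$$\Pi(c)=\lambda\Big(1+r-2\sum_{i\ge1:\ c_{i+1}=-1}\lambda^i\Big)>\lambda(r-1)=s .$$

$(ii)$ Consider the expansion $1^{k+1}v$ of $1$. Its first $k+2$ remainders decrease from $1$ to $y$, and $y>s$ by $(i)$. The later ones lie in $\Pi(\Sigma_k)$, which misses $S_q$ by $(i)$. So the tree of $1$ never branches, and these remainders are the only points $T_w(1)$ in $I_q$. The set $A(q)$ consists of the points $\pm T_w(1)$ with $|w|\ge0$. It therefore misses $S_q$.

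$(iii)$ In a unique expansion, the remainder before a digit $1$ is greater than $s$, and the remainder before a digit $\bar1$ is less than $-s$. So the remainder after a digit $1$ is greater than $r-2$, and the remainder after a digit $\bar1$ is less than $2-r$. If the word $\bar1\,1^{k+1}$ occurred, the remainder after it would be less than
$$T_{1^{k+1}}(2-r)=y-q^{k+1}(r-1)=2y-r<r-2,$$
where we used (\ref{y}). This is impossible. By symmetry the word $1\,\bar1^{k+1}$ does not occur either.

Thus a unique expansion is constant, or lies in $\Sigma_k$ once its first run is removed. Conversely $\Pi(\Sigma_k)\subset U_q$ by $(i)$. Hence $\dim_HU_q=\dim_H\Pi(\Sigma_k)$. Part $(i)$ also gives
\begin{equation}\label{bilip}
2s\,d_q(c,c')\le|\Pi(c)-\Pi(c')|\le2r\,d_q(c,c')\qquad(c,c'\in\Sigma_k).
\end{equation}
So this dimension equals $h_k/\log q$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Inequality (\ref{upper}) is Proposition \ref{upperprop}. Fix a large $k$. Since $\mathcal C_k$ is compact and $q(v)<2$ is continuous in $v$, the half-width $s$ of $S_{q(v)}$ is bounded below by some $s_k>0$ on $\mathcal C_k$.

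Let $v,v'\in\mathcal C_k$, and put $u=1^{k+1}v$ and $u'=1^{k+1}v'$. By (\ref{deriv}), and by (\ref{bilip}) in the base $q(v)$,
\begin{equation}\label{sep}
7|\lambda(v)-\lambda(v')|\ge|F_{u'}(\lambda(v))|=|F_{u'}(\lambda(v))-F_u(\lambda(v))|\ge2^{-k}s_k\,d_{q(v)}(v,v').
\end{equation}
In particular $v\mapsto q(v)$ is injective, so it takes uncountably many values.

Fix $v_0\in\mathcal C_k$, and let $q_0=q(v_0)$ and $\delta>0$. By continuity and Lemma \ref{examples}$(ii)$, some cylinder containing $v_0$ is mapped into $\mathcal E\cap[q_0-\delta,q_0+\delta]$. On this cylinder $d_{q(v)}\ge d_{q_0+\delta}$. By (\ref{sep}), the inverse map is therefore Lipschitz for the metric $d_{q_0+\delta}$. Hence
$$\dim_H\big(\mathcal E\cap[q_0-\delta,q_0+\delta]\big)\ge\frac{h_k}{\log(q_0+\delta)} .$$
As $\delta\to0$, the right side tends to $\dim_HU_{q_0}$ by Lemma \ref{examples}$(iii)$. The matching upper bound follows from (\ref{upper}) and the continuity in Lemma A. This proves (\ref{local}) at each $q_0=q(v_0)$, and these bases lie in $(2-\varepsilon,2)$ when $k$ is large.

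Finally, (\ref{hk}) gives $\dim_H\mathcal E\ge h_k/\log q_0\ge1-1/k$ for all large $k$. Thus $\dim_H\mathcal E=1$. \hfill$\Box$

\end{document}
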